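\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sD}{\mathsf D}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Hgp}{\mathsf H_{\mathsf{gp}}}
\newcommand{\Hgf}{\mathsf H_{\mathsf{gf}}}
\newcommand{\Hgfc}{\mathsf H_{\mathsf{gfc}}}
\newcommand{\Hfl}{\mathsf H_{\mathsf{fl}}}
\newcommand{\Dctr}{\mathsf D^{\mathsf{bctr}}}
\newcommand{\Dco}{\mathsf D^{\mathsf{bco}}}
\newcommand{\Dabs}{\mathsf D^{\mathsf{abs}}}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
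\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Contraderived categories via the Govorov--Lazard theorem]
{Contraderived categories of CDG-modules \\
via the Govorov--Lazard theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positselski and \v S\v tov\'\i\v cek proved that, over any CDG-ring,
graded-projective CDG-modules up to homotopy form the same triangulated
category as graded-flat CDG-modules modulo flat ones.
We give a short proof whose only module-theoretic input is
the Govorov--Lazard theorem.
The main step is an explicit factorization, through a graded-free
CDG-module, of any closed morphism from a finitely presented CDG-module
to a graded-flat one.
We also give short proofs of their two companion theorems, on
graded-flat graded-cotorsion CDG-modules and on compact generators.
\end{abstract}

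\maketitle
\tableofcontents

\section*{Introduction}
\medskip

\setcounter{subsection}{-1}
\subsection{Brief summary}
Neeman~\cite[Proposition~8.1 and Theorem~8.6]{Neem} identified
the homotopy category of projective modules over a ring with the derived
category of flat modules.
Positselski and \v S\v tov\'\i\v cek~\cite{PS} extended this theorem to
curved DG-modules (CDG-modules), and hence to DG-modules and affine
matrix factorizations.
We reprove their result, in the same generality, by an elementary
argument.
The whole argument is Section~\ref{main-secn}.
The two later sections treat the other main theorems of~\cite{PS}.

\subsection{Earlier proofs}
The theorem has two halves.
The \emph{orthogonality} half says that graded-projective CDG-modules
have no nonzero maps to flat ones in the homotopy category.
The \emph{approximation} half says that every graded-flat CDG-module
receives a morphism with flat cone from a graded-projective one.

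Approximation is the longer half in~\cite{PS}.
One restricts Becker's cotorsion pair~\cite{Bec} to graded-flat
CDG-modules, and then has to prove that a graded-flat contraacyclic
CDG-module is flat.
To this end, the module is written as an $\aleph_1$-direct limit of
countably presented graded-flat ones, these are resolved functorially,
the limit of the resolutions is shown to be flat, and a two-out-of-three
lemma involving cotorsion modules is applied
\cite[Sections~3.3 and~4.5--4.11]{PS}.
The subsequent contramodule version~\cite{Pcontra} also relies on
$\aleph_1$-accessibility.

For ordinary complexes there is a shorter way.
Emmanouil~\cite[Lemma~3.4]{Em} factorizes a morphism from a bounded below
complex of finitely presented modules to a complex of flat modules
through a complex of finitely generated projective modules; a related
statement is~\cite[Theorem~1.1]{CH}.
Fu and Herzog~\cite{FH} recover Neeman's results by combining this with
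Bousfield localization and the Benson--Goodearl theorem~\cite{BG}.
Emmanouil's construction is an induction on the cohomological degree.
It is not available for CDG-modules, which cannot be truncated in
general, and whose graded components are not modules over the whole ring.

\subsection{Description of the results}
Fix a CDG-ring~$B$.
In the homotopy category of left CDG-modules over~$B$, let $\Hgp$,
$\Hgf$, $\Hgfc$, and $\Hfl$ be the full subcategories formed,
respectively, by the graded-projective, the graded-flat, the graded-flat
graded-cotorsion, and the flat CDG-modules.
Our main object is the following theorem, which
is~\cite[Theorem~0.1]{PS}.

\begin{thm}[Theorem~\ref{main-thm}] \label{introd-main}
For every CDG-ring, the natural functor $\Hgp\rarrow\Hgf/\Hfl$ is
a triangulated equivalence.
\end{thm}

The next two statements are~\cite[Theorems~0.2 and~0.3]{PS}.
In the second one, $\Dctr\simeq\Hgp$ is Becker's contraderived category
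of left CDG-modules, $\Dco$ is Becker's coderived category of right
CDG-modules, and $\Dabs$ is the absolute derived category of finitely
presented right CDG-modules.

\begin{thm}[Theorem~\ref{cotorsion-thm}] \label{introd-cotorsion}
For every CDG-ring, the natural functor $\Hgfc\rarrow\Hgf/\Hfl$ is
a triangulated equivalence.
\end{thm}

\begin{thm}[Theorems~\ref{coderived-thm} and~\ref{contraderived-thm}]
\label{introd-compact}
Suppose that $B$ is graded right coherent.
Then the triangulated functors $\Dabs\rarrow\Dco$ and\/
$\Xi\colon(\Dabs)^\op\rarrow\Dctr$ are fully faithful, and the image of
each is a set of compact generators of its target.
For $K$, $N\in\Dabs$ there is a natural isomorphism
$N\ot_B^{\mathbb L}\Xi(K)\simeq\mathbb R\Hom(K,N)$ in\/ $\sD(\Ab)$.
\end{thm}

\subsection{What is new and what is borrowed}
The new step is Proposition~\ref{factorization-prop}, a curved
counterpart of Emmanouil's lemma.
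Given a closed map out of a finitely presented CDG-module, we extend it
to a free module without asking the extension to be closed.
The differential of the extension is again a closed map out of
a finitely presented CDG-module, so the step can be repeated.
The direct sum of the resulting free modules, with a twisted
differential, is the required graded-free CDG-module.
An iteration of the same general kind appears in the proof
of~\cite[Proposition~4.7]{PS}, but its outcome is only graded-flat.

Approximation then follows by the usual countable sequence of cones.
Thus our proof of Theorem~\ref{introd-main} needs no cotorsion pairs,
Becker's theorem, accessible categories, Bousfield localization, or
periodicity theorems.
For the orthogonality half we keep the argument
of~\cite[Sections~4.2--4.4]{PS}, slightly shortened, and give it in full.

Lemma~\ref{limit-lem} is a direct version of an argument going back
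to~\cite[Section~5]{Sto}; see also~\cite{BCE}
and~\cite[Proposition~7.16]{PS5}.
The objects $\Xi(K)$ originate in~\cite{Jor}, and the two basic
computations with them are those of~\cite[Propositions~6.9 and~6.15]{PS}.
The assertions about $\Dco$ are due to~\cite[Corollary~8.20]{PS5},
following~\cite{Kra}, \cite[Section~3.11]{Pkoszul}, and~\cite{Sto}.
Section~\ref{compact-secn} shortens the treatment by letting one
canonical cocycle represent two functors.

\subsection{A convention}
All modules are graded, and ``free'', ``flat'', ``finitely presented'',
etc.\ are meant in the graded sense.
No result of~\cite{PS} or~\cite{PS5} is used in any proof.

\Section{Preliminaries on CDG-Modules}

\subsection{CDG-modules and maps}
We follow the sign conventions of~\cite[Section~3.1]{Pkoszul}.
A \emph{CDG-ring} is a graded ring $B$ with an odd derivation~$d$ of
degree~$1$ and an element $h\in B^2$ satisfying $d^2(b)=hb-bh$ and
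$d(h)=0$.
A (left) \emph{CDG-module} is a $B$-module with a compatible odd
derivation~$d$ of degree~$1$ whose square is the action of~$h$.
Equivalently, it is a module over the graded ring
$$
 A=B[\delta],\qquad \delta b-(-1)^{|b|}b\delta=d(b),\qquad \delta^2=h,
$$
with $\delta$ acting by~$d$.
The elements $1$, $\delta$ form a basis of $A$ as a left and as a right
$B$-module.

A homogeneous map~$f$ is \emph{$B$-linear} if
$f(bx)=(-1)^{|f||b|}bf(x)$.
The $B$-linear maps between two CDG-modules form a complex $\Hom(M,X)$,
with
$$
 \partial f=df-(-1)^{|f|}fd,\qquad
 \partial(gf)=(\partial g)f+(-1)^{|g|}g(\partial f).
$$
A map is \emph{closed} if $\partial f=0$.
By a \emph{morphism} we mean a closed map of degree~$0$, that is,
a homomorphism of $A$-modules.
The homotopy category has the groups of morphisms $H^0\Hom(M,X)$.
It is triangulated, and every short exact sequence of CDG-modules that
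splits over~$B$ gives a distinguished triangle.

A CDG-module is \emph{graded-free}, \emph{graded-projective},
\emph{graded-flat}, \emph{graded-injective}, or \emph{graded-cotorsion}
if it has the corresponding property over~$B$.
It is \emph{flat} or \emph{finitely presented} if it is so over~$A$.
Since $A$ is free of finite rank over~$B$, these last two properties
pass to the underlying $B$-module.

\subsection{Induced modules} \label{induced-subsecn}
For a $B$-module $K$, the CDG-module $A\ot_BK=K\oplus\delta K$ contains
$K$ as a $B$-submodule with the quotient $K[-1]$.
The formula
$$
 \pi(k+\delta k')=k'
$$
defines a $B$-linear map $\pi\colon A\ot_BK\rarrow K$ of degree~$-1$.
Viewed as an endomorphism of $A\ot_BK$, it satisfies $d\pi+\pi d=\id$.
In particular, free $A$-modules are contractible and graded-free.

\subsection{Two standard facts} \label{standard-subsecn}
The \emph{Govorov--Lazard theorem} (\cite{Gov,Laz};
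see~\cite[Theorem~3.2]{OR} for a version covering graded rings) states
that the following conditions on a module $F$ over a graded ring are
equivalent:
\begin{itemize}
\item $F$ is flat;
\item $F$ is a direct limit of finitely generated free modules;
\item every homomorphism from a finitely presented module to $F$
factorizes through a finitely generated free module.
\end{itemize}

The second fact is formal.
Let $\mathsf S$ and $\mathsf N$ be triangulated subcategories of
a triangulated category~$\mathsf T$.
Suppose that $\Hom_{\mathsf T}(\mathsf S,\mathsf N)=0$, and that every
object of $\mathsf T$ receives a morphism from an object of $\mathsf S$
with the cone in~$\mathsf N$.
Then $\mathsf S\rarrow\mathsf T/\mathsf N$ is an equivalence: it is
fully faithful by the first assumption and essentially surjective by
the second.
The dual statement holds as well.

\Section{Graded-Projective and Graded-Flat CDG-Modules}
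\label{main-secn}

\subsection{A criterion of flatness}
We first adapt the Govorov--Lazard factorization to the differential.

\begin{lem} \label{lazard-lem}
Let $N$ be a finitely presented CDG-module, $F$ a graded-flat one, and
$s\colon N\rarrow F$ a homogeneous $B$-linear map.
Then $s=gi$, where $i\colon N\rarrow P$ is a morphism into a finitely
generated free $A$-module and $g\colon P\rarrow F$ is a homogeneous
$B$-linear map.
\end{lem}

\begin{proof}
By the Govorov--Lazard theorem over~$B$, we have $s=vu$ for $B$-linear
maps $u\colon N\rarrow K$ and $v\colon K\rarrow F$, with $K$ finitely
generated and free.
Shift $K$ so that $|u|=-1$, and view $u$ as a map into $P=A\ot_BK$.
Then $i=\partial u$ is a morphism.
Since $i(x)=u(dx)+\delta u(x)$, we have $\pi i=u$.
Take $g=v\pi$.
\end{proof}

\begin{cor} \label{criterion-cor}
A graded-flat CDG-module $F$ is flat if and only if\/ $\Hom(N,F)$ is
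acyclic for all finitely presented CDG-modules~$N$.
In particular, $\Hfl$ is a thick subcategory of\/~$\Hgf$.
\end{cor}

\begin{proof}
Finitely presented CDG-modules are closed under shifts, so the condition
says that all morphisms $f\colon N\rarrow F$ are homotopic to zero.
If $F$ is flat, then $f$ factorizes through a free $A$-module, which is
contractible.
Conversely, if $f=\partial s$, write $s=gi$ as in
Lemma~\ref{lazard-lem}.
Then $f=(\partial g)i$ is a factorization of~$f$ through a finitely
generated free $A$-module.
So $F$ is flat by the Govorov--Lazard theorem over~$A$.
\end{proof}

\subsection{Factorization through a graded-free CDG-module}
Here is the main step.

\begin{prop} \label{factorization-prop}
Every morphism $f\colon N\rarrow F$ from a finitely presented CDG-module
to a graded-flat one factorizes through a countably generated
graded-free CDG-module.
\end{prop}

\begin{proof}
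Starting from $f_0=f$, we construct morphisms $f_n\colon N_n\rarrow F$
with finitely presented sources.
Given~$f_n$, use Lemma~\ref{lazard-lem} to write $f_n=g_ni_n$, with
a morphism $i_n\colon N_n\rarrow P_n$.
Put $N_{n+1}=(\coker i_n)[-1]$, and let $q_n\colon P_n\rarrow N_{n+1}$ be
the projection, which is a closed map of degree~$1$.
The closed map $\partial g_n$ has degree~$1$ and satisfies
$(\partial g_n)i_n=\partial f_n=0$.
Hence
$$
 \partial g_n=f_{n+1}q_n
$$
for a unique morphism $f_{n+1}\colon N_{n+1}\rarrow F$.

Let $t$ be the endomorphism of $\bigoplus_{n\ge0}P_n$ with the components
$i_{n+1}q_n\colon P_n\rarrow P_{n+1}$.
It is closed of degree~$1$, and $t^2=0$ because $q_ni_n=0$ for all~$n$.
Therefore $(d+t)^2=d^2$, and
$$
 Q=\Bigl(\,\bigoplus\nolimits_{n\ge0}P_n,\ d+t\Bigr)
$$
is a countably generated graded-free CDG-module.
The map $i_0\colon N\rarrow Q$ is a morphism, since $ti_0=0$.
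So is $g=(g_n)\colon Q\rarrow F$, since on $P_n$ we have
$$
 dg-g(d+t)=\partial g_n-g_{n+1}i_{n+1}q_n=\partial g_n-f_{n+1}q_n=0.
$$
Finally, $gi_0=f$.
\end{proof}

\subsection{Approximation}
The factorization allows us to kill morphisms from finitely presented
CDG-modules by attaching graded-free ones.

\begin{cor} \label{approximation-cor}
Every graded-flat CDG-module $G$ embeds into a flat CDG-module $F$ with
a graded-free quotient $F/G$.
\end{cor}

\begin{proof}
Put $G_0=G$.
Given a graded-flat $G_n$, let $G_{n+1}\supset G_n$ be the cone of
the morphism $\bigoplus Q\rarrow G_n$, where the sum runs over all
morphisms $Q\rarrow G_n$ from (representatives of the isomorphism
classes of) countably generated graded-free CDG-modules.
Over~$B$, the module $G_{n+1}$ is the direct sum of $G_n$ and a free
module.
So $F=\bigcup_nG_n$ is graded-flat and $F/G$ is graded-free.

A morphism from a finitely presented CDG-module to $F$ lands in
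some~$G_n$.
By Proposition~\ref{factorization-prop}, it factorizes through one of
the morphisms $Q\rarrow G_n$, so it is homotopic to zero in~$G_{n+1}$.
Thus $F$ is flat by Corollary~\ref{criterion-cor}.
\end{proof}

\subsection{Orthogonality}
A \emph{filtration} of a CDG-module $M$ is an increasing chain of
CDG-submodules $(M_\alpha)_{\alpha\le\lambda}$, continuous at limit
ordinals, with $M_0=0$ and $M_\lambda=M$.
We use the following form of Eklof's lemma~\cite[Lemma~1]{ET}.

\begin{lem} \label{eklof-lem}
Let $(M_\alpha)$ be a filtration of~$M$, and let $X$ be a CDG-module.
Suppose that all the maps\/
$\Hom(M_{\alpha+1},X)\rarrow\Hom(M_\alpha,X)$ are surjective and all
the complexes\/ $\Hom(M_{\alpha+1}/M_\alpha,X)$ are acyclic.
Then\/ $\Hom(M,X)$ is acyclic.
\end{lem}

\begin{proof}
For a closed map $f\colon M\rarrow X$, we build compatible maps
$s_\alpha\colon M_\alpha\rarrow X$ with
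$\partial s_\alpha=f|_{M_\alpha}$, taking unions at limit ordinals.
Extend $s_\alpha$ to a $B$-linear map $s'$ on $M_{\alpha+1}$.
The closed map $f-\partial s'$ descends to $M_{\alpha+1}/M_\alpha$, where
it equals $\partial s''$ for some~$s''$.
Put $s_{\alpha+1}=s'+s''$.
\end{proof}

\begin{prop} \label{orthogonality-prop}
If $P$ is a graded-projective CDG-module and $F$ is a flat one, then\/
$\Hom(P,F)$ is acyclic.
\end{prop}

\begin{proof}
Suppose first that $P$ is free over $B$ with an at most countable basis.
Then $P$ is countably presented over~$A$, because the kernel of
a surjection onto $P$ from a countably generated free $A$-module is
a direct summand over~$B$.
So $P$ is the direct limit of a sequence of finitely presented
CDG-modules~$N_n$.
The telescope sequence
$$
 0\rarrow\bigoplus\nolimits_nN_n\rarrow\bigoplus\nolimits_nN_n
 \rarrow P\rarrow0
$$
splits over~$B$, and $\Hom(\bigoplus_nN_n,F)$ is acyclic by
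Corollary~\ref{criterion-cor}.
Hence so is $\Hom(P,F)$.

Next let $P$ be graded-free, with a homogeneous basis
$(x_\alpha)_{\alpha<\lambda}$.
The differential of a basis element involves only finitely many basis
elements.
So each $x_\alpha$ lies in an at most countable subset $Y_\alpha$ of
the basis whose $B$-span is preserved by~$d$.
The spans of the sets $\bigcup_{\beta<\alpha}Y_\beta$ form a filtration
of $P$ which splits over $B$ and has countably generated graded-free
successive quotients.
Lemma~\ref{eklof-lem} applies.

In general, Eilenberg's trick gives a free $B$-module $L$ with
$P\oplus L\simeq L$ over~$B$.
Then $P$ is a direct summand of the graded-free CDG-module
$P\oplus(A\ot_BL)$.
\end{proof}

\subsection{Proof of the main theorem}
It remains to put the two halves together.

\begin{thm} \label{main-thm}
The natural functor\/ $\Hgp\rarrow\Hgf/\Hfl$ is a triangulated
equivalence.
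\end{thm}

\begin{proof}
By Proposition~\ref{orthogonality-prop}, there are no nonzero morphisms
from $\Hgp$ to~$\Hfl$.
For $G\in\Hgf$, the sequence $0\rarrow G\rarrow F\rarrow F/G\rarrow0$ of
Corollary~\ref{approximation-cor} splits over~$B$.
It gives a distinguished triangle $(F/G)[-1]\rarrow G\rarrow F\rarrow F/G$
with $(F/G)[-1]\in\Hgp$ and $F\in\Hfl$.
Now apply Section~\ref{standard-subsecn}.
\end{proof}

\begin{rem}
A CDG-module $F$ is called \emph{contraacyclic} if $\Hom(P,F)$ is acyclic
for all graded-projective~$P$.
Flat CDG-modules are contraacyclic by
Proposition~\ref{orthogonality-prop}.
Conversely, a graded-flat contraacyclic CDG-module is flat by
Proposition~\ref{factorization-prop} and Corollary~\ref{criterion-cor}.
This recovers~\cite[Corollary~4.12]{PS}.
\end{rem}

\Section{Graded-Flat Graded-Cotorsion CDG-Modules}

\subsection{Direct limits}
A module $C$ over a graded ring is \emph{cotorsion} if $\Ext^1(E,C)=0$
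for all flat modules~$E$.
The next lemma holds for left and right CDG-modules alike.
Its case~(b) will be needed in Section~\ref{compact-secn}.

\begin{lem} \label{limit-lem}
Let $X$ be a CDG-module, and let $(M_i)_{i\in I}$ be a direct system of
CDG-modules with all the complexes\/ $\Hom(M_i,X)$ acyclic.
Assume that either
\begin{enumerate}
\item[(a)] $X$ is graded-cotorsion and all the $M_i$ are graded-flat, or
\item[(b)] $X$ is graded-injective.
\end{enumerate}
Then\/ $\Hom(\varinjlim M_i,X)$ is acyclic.
\end{lem}

\begin{proof}
We use induction on the cardinality~$\lambda$ of~$I$.
A finite $I$ has a greatest element, and there is nothing to prove.
An infinite $I=I_\lambda$ is the union of a continuous chain of directed
subsets $I_\alpha$, $0<\alpha<\lambda$, of smaller
cardinality~\cite[Lemma~1.6]{AR}.
Put $I_0=\varnothing$, and define $K_\alpha$ and $L_\alpha$ for
$\alpha\le\lambda$ by the exact sequences
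\begin{equation} \label{presentation-eqn}
 0\rarrow K_\alpha\rarrow\bigoplus\nolimits_{i\in I_\alpha}M_i\rarrow
 L_\alpha=\varinjlim\nolimits_{i\in I_\alpha}M_i\rarrow0.
\end{equation}
The module $K_\alpha$ is generated by the differences between elements
of $M_i$ and their images in $M_j$, for $i\le j$ in~$I_\alpha$.
So the $K_\alpha$ form a filtration of~$K_\lambda$.
For $\alpha<\lambda$ there is an exact sequence
\begin{equation} \label{step-eqn}
 0\rarrow K_{\alpha+1}/K_\alpha\rarrow
 L_\alpha\oplus\bigoplus\nolimits_{i\in I_{\alpha+1}\setminus I_\alpha}M_i
 \rarrow L_{\alpha+1}\rarrow0.
\end{equation}
In case~(a), all the $L_\alpha$ are graded-flat, and hence so are
the $K_{\alpha+1}/K_\alpha$.
Thus, in either case, $\Hom({-},X)$ preserves the exactness
of~\eqref{presentation-eqn} and~\eqref{step-eqn}, and takes
the inclusions $K_\alpha\rarrow K_{\alpha+1}$ to surjections.

By~\eqref{step-eqn} and the induction assumption,
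$\Hom(K_{\alpha+1}/K_\alpha,X)$ is acyclic.
By Lemma~\ref{eklof-lem}, so is $\Hom(K_\lambda,X)$.
By~\eqref{presentation-eqn}, so is $\Hom(L_\lambda,X)$.
\end{proof}

\subsection{The second equivalence}
We use the flat cover theorem~\cite{BBE} in its graded form~\cite{GLT}:
any module $M$ over a graded ring fits into an exact sequence
$0\rarrow C\rarrow F\rarrow M\rarrow0$ with $F$ flat and $C$ cotorsion.
The triangle below is obtained from it as in~\cite{PS}.

\begin{thm} \label{cotorsion-thm}
The natural functor\/ $\Hgfc\rarrow\Hgf/\Hfl$ is a triangulated
equivalence.
\end{thm}

\begin{proof}
A flat CDG-module is a direct limit of free $A$-modules, which are
contractible and graded-flat.
By Lemma~\ref{limit-lem}(a), there are no nonzero morphisms from $\Hfl$
to~$\Hgfc$.

Given $G\in\Hgf$, choose an exact sequence
$0\rarrow C\rarrow F\rarrow G\rarrow0$ with $F$ flat and $C$ cotorsion
over~$A$.
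Then $C$ is graded-flat, because $F$ and $G$ are.
It is also graded-cotorsion, because
$\Ext^1_B(E,C)\simeq\Ext^1_A(A\ot_BE,C)=0$ for any flat $B$-module~$E$.
So the sequence splits over $B$ and gives a distinguished triangle
$F\rarrow G\rarrow C[1]\rarrow F[1]$.
The dual statement in Section~\ref{standard-subsecn} applies.
\end{proof}

\Section{Compact Generators} \label{compact-secn}

\subsection{The categories and the pairing}
A right CDG-module $Y$ is \emph{coacyclic} if $\Hom(Y,J)$ is acyclic for
all graded-injective~$J$.
The category $\Dco$ is the homotopy category of right CDG-modules modulo
the coacyclic ones, and $\Dctr$ is the homotopy category of left
CDG-modules modulo the contraacyclic ones.
We use Becker's theorem~\cite[Proposition~1.3.6]{Bec}: the inclusions of
graded-injective and of graded-projective CDG-modules identify their
homotopy categories with $\Dco$ and $\Dctr$, respectively.
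From now on we write $\Dctr=\Hgp$.
Coproducts in $\Hgp$ are the usual direct sums.
The same is true in $\Dco$, since direct sums of coacyclic CDG-modules
are coacyclic.

\begin{lem} \label{pairing-lem}
Let $Y$ be a right CDG-module and $F$ a graded-flat left one.
If $Y$ is coacyclic or $F$ is flat, then the complex $Y\ot_BF$ is
acyclic.
\end{lem}

\begin{proof}
Write $F^+=\Hom_{\mathbb Z}(F,\mathbb Q/\mathbb Z)$; this is
a graded-injective right CDG-module.
For coacyclic~$Y$, the complex $(Y\ot_BF)^+\simeq\Hom(Y,F^+)$ is
therefore acyclic.
For flat~$F$, the complex $Y\ot_BF$ is a direct limit of contractible
complexes.
\end{proof}

Hence the tensor product descends to $\Dco\times(\Hgf/\Hfl)$.
By Theorem~\ref{main-thm}, it defines a pairing
$\ot_B^{\mathbb L}\colon\Dco\times\Dctr\rarrow\sD(\Ab)$.

For the rest of the paper, $B$ is graded right coherent.
A CDG-module that is finitely presented over $B$ is finitely presented
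over~$A$, since the kernel of a surjection onto it from a finitely
generated free $A$-module is finitely generated already over~$B$.
So the finitely presented right CDG-modules form an abelian category
with enough free $A$-modules.
In their homotopy category, the totalizations of short exact sequences
generate the thick subcategory of \emph{absolutely acyclic} objects, and
$\Dabs$ is the quotient by this subcategory.
The totalization of any finite exact complex of finitely presented
CDG-modules is absolutely acyclic, as one sees by cutting the complex
into short exact sequences.
Absolutely acyclic CDG-modules are coacyclic, because $\Hom({-},J)$ is
exact for graded-injective~$J$.

\subsection{The canonical cocycle}
For each finitely presented right CDG-module~$K$, choose a resolution
$\dotsb\rarrow R_1\rarrow R_0\rarrow K\rarrow0$ by finitely generated
graded-projective CDG-modules.
Let $R_n^\vee$ be the left CDG-module of $B$-linear maps $R_n\rarrow B$,
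and let $Q_K=\Tot^{\oplus}(R_\bullet^\vee)$ be the direct sum
totalization.
It is countably generated and graded-projective.
For any left CDG-module $F$ and right CDG-module $Y$, we have
$$
 \Hom(Q_K,F)\simeq\Tot^{\Pi}(R_\bullet\ot_BF),\qquad
 Y\ot_BQ_K\simeq\Tot^{\oplus}\Hom(R_\bullet,Y).
$$
In particular, the augmentation $R_0\rarrow K$ is a cocycle
$c_K\in K\ot_BQ_K$ of degree~$0$.
The maps of complexes induced by the augmentation are
\begin{align*}
 a&\colon\Hom(Q_K,F)\rarrow K\ot_BF, & a(g)&=(1\ot g)c_K,\\
 b&\colon\Hom(K,Y)\rarrow Y\ot_BQ_K, & b(f)&=(f\ot1)c_K.
\end{align*}

\begin{lem} \label{cocycle-lem}
\textup{(a)} If $F$ is graded-flat, then $a$ is a quasi-isomorphism.
\par\textup{(b)} If $Y$ is graded-injective, then $b$ is
a quasi-isomorphism.
\par\textup{(c)} If $Y$ is coacyclic, then every morphism
$f\colon K\rarrow Y$ factorizes, up to homotopy, through an absolutely
acyclic finitely presented CDG-module.
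\end{lem}

\begin{proof}
The cone of~$a$ is the product totalization of the exact complex of
complexes $\dotsb\rarrow R_0\ot_BF\rarrow K\ot_BF\rarrow0$.
It is acyclic: a cocycle is bounded by a cochain constructed one
component at a time, starting from the right-hand
end~\cite[Lemma~2.7.3]{Wei}.
This proves~(a).

For $n\ge1$, let $T_n$ be the totalization of the truncated resolution
$$
 \coker(R_{n+1}\to R_n)\rarrow R_{n-1}\rarrow\dotsb\rarrow R_0.
$$
The cone of $T_n\rarrow K$ is absolutely acyclic.
The complex $Y\ot_BQ_K$ is the increasing union of its subcomplexes
$\Hom(T_n,Y)$, and $b$ factorizes as
$\Hom(K,Y)\rarrow\Hom(T_n,Y)\subset Y\ot_BQ_K$.
For graded-injective $Y$, the first map is a quasi-isomorphism for
every~$n$, and (b) follows.
For coacyclic $Y$, the complex $Y\ot_BQ_K$ is acyclic by
Lemma~\ref{pairing-lem}, so $b(f)$ is a coboundary in some $\Hom(T_n,Y)$.
Thus the composition $T_n\rarrow K\rarrow Y$ is homotopic to zero, and
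$f$ factorizes through the cone of $T_n\rarrow K$.
\end{proof}

\subsection{The coderived category}
Recall that a set of compact objects, closed under shifts, generates
a triangulated category with coproducts if and only if its right
orthogonal class is zero~\cite[Theorem~2.1]{Neem-bb}.

\begin{thm} \label{coderived-thm}
The functor\/ $\Dabs\rarrow\Dco$ is fully faithful, and its image is
a set of compact generators.
\end{thm}

\begin{proof}
Let $K$ be finitely presented, and let $X\rarrow K$ have a coacyclic
cone~$Y$.
By Lemma~\ref{cocycle-lem}(c), the map $K\rarrow Y$ factorizes through
an absolutely acyclic finitely presented~$E$.
If $K'\rarrow K\rarrow E\rarrow K'[1]$ is the resulting triangle, then
$K'\rarrow K$ factorizes through $X\rarrow K$ up to homotopy.
So the denominators used to compute morphisms from $K$ in $\Dabs$ are
cofinal among those used in $\Dco$.
This proves full faithfulness.

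By Lemma~\ref{pairing-lem}, $H^0({-}\ot_BQ_K)$ is a functor on $\Dco$.
The class of~$c_K$ defines a natural transformation
\begin{equation} \label{representability-eqn}
 \Hom_{\Dco}(K,Y)\rarrow H^0(Y\ot_BQ_K),\qquad
 f\longmapsto(f\ot1)[c_K].
\end{equation}
By Lemma~\ref{cocycle-lem}(b), it is bijective for graded-injective~$Y$,
and hence for all $Y\in\Dco$.
The right-hand side preserves direct sums, so $K$ is compact.

Finally, let $J$ be graded-injective with $\Hom(K,J)$ acyclic for all
finitely presented~$K$.
As $J$ is a direct limit of finitely presented CDG-modules,
Lemma~\ref{limit-lem}(b) shows that $\Hom(J,J)$ is acyclic.
So $J$ is contractible.
\end{proof}

\subsection{The contraderived category}
Let $\mathbf P$ be the essentially small DG-category of countably
generated graded-projective left CDG-modules.
Let $\sD(\mathbf P)$ be the derived category of covariant DG-functors
from $\mathbf P$ to complexes of abelian groups~\cite{Kel}.
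By the DG Yoneda lemma, $Q\longmapsto\Hom(Q,{-})$ is a fully faithful
triangulated functor $H^0(\mathbf P)^\op\rarrow\sD(\mathbf P)$.
The triangulated functor $\Dabs\rarrow\sD(\mathbf P)$ given by
$K\longmapsto K\ot_B{-}$ takes values in its essential image, by
Lemma~\ref{cocycle-lem}(a).
We obtain a triangulated functor
$$
 \Xi\colon(\Dabs)^\op\rarrow H^0(\mathbf P)\subset\Dctr,\qquad
 \Xi(K)=Q_K.
$$
For a morphism $f\colon K\rarrow N$ in $\Dabs$, the morphism
$\Xi(f)\colon Q_N\rarrow Q_K$ is determined by the equation
\begin{equation} \label{xi-eqn}
 (1\ot\Xi(f))[c_N]=(f\ot1)[c_K]\quad\text{in }H^0(N\ot_BQ_K).
\end{equation}
If $f$ is a closed morphism lifted to the resolutions, then the totalized
dual of the lifting satisfies~\eqref{xi-eqn}.
So $\Xi$ is the functor constructed in~\cite[Section~6]{PS}.

As in~\cite{PS}, we put $\mathbb R\Hom(K,N)=\Hom(K,J)$, where
$N\rarrow J$ is a morphism with coacyclic cone into a graded-injective
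CDG-module.

\begin{thm} \label{contraderived-thm}
The functor\/ $\Xi$ is fully faithful, and its image is a set of compact
generators of\/ $\Dctr$.
For $K$, $N\in\Dabs$ there is a natural isomorphism
$N\ot_B^{\mathbb L}\Xi(K)\simeq\mathbb R\Hom(K,N)$.
\end{thm}

\begin{proof}
Equation~\eqref{xi-eqn} says that $\Xi$ acts on morphisms as
the composition of the bijections
$$
 \Hom_{\Dabs}(K,N)\simeq\Hom_{\Dco}(K,N)\simeq H^0(N\ot_BQ_K)
 \simeq\Hom_{\Dctr}(Q_N,Q_K)
$$
given by Theorem~\ref{coderived-thm},
formula~\eqref{representability-eqn}, and Lemma~\ref{cocycle-lem}(a).
So $\Xi$ is fully faithful.
By the same lemma, $\Hom_{\Dctr}(Q_K,P)\simeq H^0(K\ot_BP)$ for
$P\in\Hgp$, so $Q_K$ is compact.

Suppose that $P\in\Hgp$ is right orthogonal to the image of~$\Xi$.
Then $K\ot_BP$ is acyclic for all finitely presented~$K$.
Let $M$ be a finitely presented left CDG-module.
The right CDG-module $M^\vee=\Hom_B(M,B)$ is finitely presented by
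coherence, being the kernel of a map of finitely generated free
$B$-modules.
Since $P$ is flat over~$B$, we have $\Hom(M,P)\simeq M^\vee\ot_BP$, and
this complex is acyclic.
So $P$ is flat by Corollary~\ref{criterion-cor}, and therefore
contractible by Proposition~\ref{orthogonality-prop}.

Finally, Lemmas~\ref{pairing-lem} and~\ref{cocycle-lem}(b) provide
quasi-isomorphisms
$$
 N\ot_BQ_K\rarrow J\ot_BQ_K\overset{b}\longleftarrow\Hom(K,J).
$$
They are clearly natural in~$N$.
They are natural up to homotopy in $K$ by~\eqref{xi-eqn}, because
cohomologous cocycles $c$, $c'$ define homotopic maps
$g\longmapsto(g\ot1)c$ and $g\longmapsto(g\ot1)c'$.
Naturality for closed morphisms implies naturality on
the localization~$\Dabs$.
\end{proof}

\end{document}
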